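\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Wc}{\mathcal W}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Zc}{\mathcal Z}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Kc}{\mathcal K}
\newcommand{\om}{\mathfrak m}
\newcommand{\en}{\mathfrak e}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
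\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{Spectrum of non self-adjoint Toeplitz operators near elliptic wells:
an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of R\'eguer's theorem on the eigenvalues of analytic,
non self-adjoint Toeplitz operators near an elliptic critical value, on a
compact Riemann surface or on the plane, together with the weighted resolvent
estimates. The operator is expanded in words in two ladder operators and
diagonalised by a flow, whose convergence follows from counting letters.
Completeness of the quasimodes is deduced from Mehler's formula. No Fourier
integral operator, Morse lemma or Bergman kernel asymptotics is needed. Two
examples show that the original wording of the resolvent estimate requires
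two corrections.
\end{abstract}

\tableofcontents

\section{Introduction}

Near the bottom of a well, the energy levels of a quantum system are close to
those of a harmonic oscillator, and the Bohr--Sommerfeld rule gives the
corrections in the semiclassical parameter $\hbar$. For a self-adjoint
operator, approximate eigenfunctions are enough to locate eigenvalues. For a
complex symbol, the resolvent can be exponentially large far from the
spectrum. One then needs exponentially accurate constructions, hence analytic
data, and a separate argument showing that no eigenvalue has been missed.

We study this question for Toeplitz operators in two settings. In the first,
$M$ is a compact Riemann surface with a positive Hermitian holomorphic line
bundle. Its curvature form is real-analytic and serves as volume form,
$\hbar=1/N$, and $\Hc$ is the space of holomorphic sections of the $N$-th power
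of the bundle. We put $\om=1$. In the second, $M=\C$, $\Hc$ is the space of
entire functions in $L^2(\C,e^{-|z|^2/\hbar})$, and $\om\ge1$ is an order
function, that is, $\om(z)\le C(1+|z-z'|)^C\om(z')$. In both, $\Pi$ is the
orthogonal projection onto $\Hc$, and
\[
T(f)u=\Pi(fu),\qquad u\in\Hc,\quad \om u\in L^2 .
\]

\begin{hypothesis}\label{hyp}
The symbol $f:M\to\C$ may depend on $\hbar$. There are $\en\in\C$ and distinct
points $x_1,\dots,x_k$ such that the following holds uniformly for small
$\hbar$.
\begin{itemize}
\item $|f|+|df|\le C\om$. Outside any fixed neighbourhood of the $x_n$ we have
$|f-\en|\ge c\,\om$, with $c>0$ depending on the neighbourhood.
\item Near each $x_n$, $f=\sum_{i\le 1/(A_0\hbar)}\hbar^if_i+O(e^{-c/\hbar})$,
where the $f_i$ extend holomorphically to a fixed complex neighbourhood, with
$|f_i|\le CA_0^i\,i!$.
\item $f_0(x_n)=\en$ and $df_0(x_n)=0$. The quadratic part $q_n$ of $f_0$ at
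$x_n$ vanishes only at the origin, and its range is not $\C$.
\end{itemize}
\end{hypothesis}

At each $x_n$ we choose a holomorphic coordinate $z$ and a holomorphic frame of
squared length $e^{-\Phi}$, with $\Phi=|z|^2+O(|z|^3)$. On $\C$ this is done by
a translation, and $\Phi=|z|^2$. By Lemma~\ref{le:factor} below,
\begin{equation}\label{eq:q}
q_n=q_*(z-\alpha\bar z)(\bar z-\beta z),\qquad q_*\ne0,\quad|\alpha|,|\beta|<1,
\end{equation}
with $q_*,\alpha,\beta$ depending on $n$. We introduce the quadratic forms
\[
\phi^+(z)=\frac{|1-\alpha\beta|\,|z|^2+\Re\big((\beta-\bar\alpha)z^2\big)}{1-|\alpha|^2},
\qquad
\phi^-(z)=\frac{|1-\alpha\beta|\,|z|^2-\Re\big((\beta-\bar\alpha)z^2\big)}{1-|\beta|^2},
\]
and the weights $W_n^\pm=\phi^\pm(z)-|z|^2+K|z|^3$. They are $O(|z|^2)$. They
are $O(|z|^3)$ exactly when $\beta=\bar\alpha$, that is, when $\Re q_n$ and
$\Im q_n$ are collinear.

\begin{theorem}\label{th:main}
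Assume Hypothesis~\ref{hyp} and let $P=T(f)$. There are positive constants
$r,\rho,c,C,K,A_1,I_0$ and holomorphic functions $\mu_{n,i}$ on $|I|\le I_0$,
with $|\mu_{n,i}|\le CA_1^i\,i!$, such that the following holds for small
$\hbar$.
\begin{enumerate}
\item[(i)] Put $\mu_n=\sum_{i\le1/(A_1\hbar)}\hbar^i\mu_{n,i}$. There are numbers
\[
\lambda_{n,l}=\mu_n(\hbar l)+O(e^{-c/\hbar}),\qquad 1\le n\le k,\quad 0\le l\le I_0/\hbar,
\]
such that the spectrum of $P$ in $|\lambda-\en|<r$ consists of the
$\lambda_{n,l}$ lying in this disc. They are eigenvalues, listed with
algebraic multiplicity. Moreover
$\mu_{n,0}(I)=\en+q_*(1-\alpha\beta)I+O(I^2)$ and
$\mu_{n,1}(0)=q_*+f_1(x_n)$.
\item[(ii)] Let $\D_n$ be the disc $|z|<\rho$ around $x_n$. If
$|\lambda-\en|<r$ and $\Delta=\dist(\lambda,\sigma(P))>0$, then
\[
\big\|(P-\lambda)^{-1}\Pi\big\|_{L^2(\D_n,\,e^{W_n^-/\hbar})\to L^2(\D_n,\,e^{-W_n^+/\hbar})}
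\le\frac C\Delta\Big(1+\frac{e^{-c/\hbar}}{\Delta}\Big)^{k-1},
\]
where sections on $\D_n$ are extended by zero. The last factor can be omitted
unless two eigenvalues, counted with multiplicity, lie within
$2ke^{-c/\hbar}$ of $\lambda$.
\end{enumerate}
\end{theorem}

This is the main theorem of R\'eguer \cite[Theorem 1.1]{Reg}. Our hypothesis is
slightly weaker, since $f$ has to be analytic only near the wells and no joint
condition is put on the ranges of the $q_n$. In \cite{Reg} the symbols are
evaluated at an affine function of $(\hbar l,\hbar)$ instead of $\hbar l$; by
Taylor's formula the two forms are equivalent. The weights called $\Wc_n$ and
$\Wc_{n,i}$ there are our $-W_n^-$ and $W_n^+$. For
$q_n=e^{2it}(\Re z)^2+(\Im z)^2$ the quadratic parts of $W_n^\pm$ are
$(1/\cos t-1)|z|^2\pm\tan t\,\Im z^2$, in agreement with the formulas of
\cite[Section 4]{Reg}. One can decrease $r$ with $\rho$ fixed. In particular the
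inclusion $B_r\subset f(B_\rho)$ of \cite{Reg} can be arranged, provided it is
read for the holomorphic extension of $f_0$.

Part (ii) departs from the wording of \cite[Theorem 1.1]{Reg} in two places,
where that wording is false. First, the bound is stated there without the last
factor. This is what we prove when $k=1$, and for any $k$ away from
exponentially close pairs of eigenvalues. It fails in general for $k=2$,
because Jordan blocks do occur (Example~\ref{ex:jordan}). Second, both weights
are called positive there. The explicit weights of \cite{Reg} are not, and
$\Wc_n\ge0$ cannot be achieved in general (Example~\ref{ex:sign}).

The closest earlier result is due to Hitrik and Zworski \cite{HZ}, for
pseudodifferential operators with one well. It refines work of Hitrik
\cite{Hit} and follows a strategy of Helffer and Sj\"ostrand \cite{HS}. Regular
energies are treated by Deleporte and Le Floch \cite{DLF}. The proofs in
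\cite{HZ,Reg} both start from Vey's symplectic Morse lemma \cite{Vey}, quantise
it by complex Fourier integral operators, and remove the lower order terms by
a further analytic averaging or Moser argument. The proof in \cite{Reg} also
uses the analytic expansion of the Bergman kernel and results of
\cite{DLF,HZ}. At the level of formal analytic symbols, the normal form is
Garay's quantum Morse lemma \cite{Gar}, obtained from a finiteness theorem for
complexes of sheaves.

We use none of these results. Integration by parts writes $P$ as a series of
words in two ladder operators. One flow then normalises the series to all
orders at once. Since the series is truncated at order $L\approx\delta/\hbar$,
the errors have size $(C\delta)^{L/2}$, while all losses caused by
non-normality have size $C^L$. For small $\delta$ crude bounds are therefore
enough, and no Egorov theorem or contour deformation in phase space is needed.
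Besides textbook analysis and Mehler's formula, the only input is
H\"ormander's estimate \cite{Hor,Dem}: if $M$ is compact and $\hbar$ is small,
every $C^1$ section $s$ satisfies
\begin{equation}\label{eq:hor}
\|(1-\Pi)s\|\le C\hbar^{1/2}\|\bar\partial s\|.
\end{equation}

Several ideas are borrowed. Convergent series in non-commuting position and
momentum were studied by Treschev \cite{Tr1}, and Anikin \cite{Ani} proved
convergence of a normal form in that algebra. Our flow is the quantum version
of Treschev's normalisation flow \cite{Tr2}, known in physics from Wegner
\cite{Weg} and Mielke \cite{Mie}. What makes its convergence quick here is the
commutator bound of Lemma~\ref{le:comm}. The integration by parts is the one
behind Tuynman's formula \cite{Tuy} and the construction of Bergman kernels in
\cite{BBS}. Weighted Fock spaces adapted to a quadratic operator come from
\cite{HSV}, and Lemma~\ref{le:sum} is the classical summation of a power series
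in its Mittag-Leffler star.

Section~\ref{sec:quad} deals with the quadratic model, and
Section~\ref{sec:tools} with words and the flow. In Section~\ref{sec:local} we
build a complete family of quasimodes at one well. Section~\ref{sec:multi}
contains the proof of Theorem~\ref{th:main} and the two examples.

\subsection*{Notations}

We assume $\en=0$, and write $\eps=\sqrt\hbar$, $x=z/\eps$, $\partial=d/dx$. The
measure $dx$ is area divided by $\pi$. For a real quadratic form $\phi$, $H_\phi$
is the space of entire functions with $\|y\|_\phi^2=\int|y|^2e^{-\phi}dx<\infty$.
The mean value inequality gives $|y(x)|\le Ce^{C|x|^2}\|y\|_\phi$.

We let $L=\lfloor\delta/\hbar\rfloor$. Statements involving $L$ hold for
$\delta$ small enough and $\hbar<\hbar_0(\delta)$, and the constants $C,c$ do not
depend on $\delta$, $\hbar$ or any running index. A quantity is
\emph{negligible} if its norm is at most $C^L\delta^{L/2}$, and $\approx$ means
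equality up to such a quantity. Thus $e^{-c/\hbar}$ is negligible, and
negligible quantities remain so after multiplication by $C^L$ or by a fixed
power of $1/\hbar$. For any given $C'$, they are smaller than $C'^{-L}$ once
$\delta$ is small.

\section{Quadratic model}\label{sec:quad}

Until the end of Section~\ref{sec:local} we work at one well and drop the index
$n$.

\subsection{Ladder operators}

The first lemma is well known, see \cite{Sjo}.

\begin{lemma}\label{le:factor}
There is $\gamma$ with $|\gamma|=1$ such that $\Re(\gamma q)$ is positive
definite, and $q$ has the form \eqref{eq:q}. The forms $\Re q$ and $\Im q$ are
collinear if and only if $\beta=\bar\alpha$.
\end{lemma}

\begin{proof}
The image of the unit circle under $q$ is a possibly degenerate ellipse that
misses $0$. It does not surround $0$, since $q$ is not onto. So its convex hull
misses $0$, which gives $\gamma$. Write $q=\bar z^2g(z/\bar z)$ with $\deg g\le2$.
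On $|s|=1$, the function $g(s)/s=q(z)/|z|^2$ has winding number zero. Hence $g$
has exactly one zero in the unit disc and none on the circle, so
$g=q_*(s-\alpha)(1-\beta s)$. Finally, $q$ is a multiple of a real form exactly
when the zeros $\alpha$ and $1/\beta$ are symmetric with respect to the circle.
\end{proof}

Put $\nu=\sqrt{1-\alpha\beta}$, $\omega=q_*\nu^2$, and
\[
A=(x-\alpha\partial)/\nu,\qquad B=(\partial-\beta x)/\nu,\qquad\text{so that}\quad[B,A]=1.
\]
If $q=q_{20}z^2+q_{11}z\bar z+q_{02}\bar z^2$, expanding the product gives
\begin{equation}\label{eq:flat}
q_{20}x^2+q_{11}(x\partial+1)+q_{02}\partial^2=\omega AB+q_*.
\end{equation}
We define Hermite functions $e_l$ by
\begin{equation}\label{eq:gen}
\sum_{l\ge0}\frac{s^l}{\sqrt{l!}}\,e_l(x)=\nu^{1/2}\exp\Big(\frac\beta2x^2+\nu sx-\frac\alpha2s^2\Big),
\end{equation}
and $\check e_l$ by the same formula with $\alpha$ and $\beta$ exchanged. The
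operators $A$ and $B$ act on \eqref{eq:gen} as $\partial_s$ and $s$. Hence
$Ae_l=\sqrt{l+1}\,e_{l+1}$ and $Be_l=\sqrt l\,e_{l-1}$. We fix
\[
\eta=(1-|\beta|)/10,\qquad\Fc_i=H_{(|\beta|+i\eta)|x|^2}\quad(1\le i\le9).
\]

\begin{lemma}\label{le:hermite}
The $e_l$ are orthogonal and have equal norms in $H_{\phi^+}$. The same holds
for the functions $\check e_l(\bar x)$ in $L^2(e^{-\phi^-}dx)$. Moreover, for some
$\theta<1$,
\[
\|e_l\|_{\Fc_1}\le C^{l+1},\qquad|e_l(x)|+|\check e_l(x)|\le C\theta^le^{C|x|^2}.
\]
\end{lemma}

\begin{proof}
Write $\phi^+=a|x|^2+\Re(bx^2)$. Then $b-\beta=-\bar\alpha\nu^2/(1-|\alpha|^2)$ has
modulus less than $a$, so $e_l\in H_{\phi^+}$. Integration by parts shows that
$Y=\partial-bx$ and $ax$ are adjoint to each other on the span of the $e_l$.
Since $B=(Y+(b-\beta)x)/\nu$, we get
\[
B^*=\frac{\nu}{1-|\alpha|^2}\,x-\frac\alpha\nu\,Y=A,
\]
which proves the first claim. The second follows by exchanging $\alpha$ and
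$\beta$.

For the first bound, apply Cauchy's inequality to \eqref{eq:gen} on
$|s|^2=l+1$, where the right side is at most
$C^{l+1}e^{(|\beta|+\eta/2)|x|^2/2}$. For the second, fix
$\theta'\in(\max(|\alpha|,|\beta|),1)$. The right side is at most
$Ce^{C|x|^2+\theta'|s|^2/2}$, and the circle $|s|^2=(l+1)/\theta'$ gives the
bound with any $\theta>\sqrt{\theta'}$.
\end{proof}

\subsection{Summation of the eigenfunction expansion}

Expansions in the $e_l$ generally diverge in the Bargmann space \cite{DK}. The
next lemma restores convergence by changing the coefficients of high index.

\begin{lemma}\label{le:sum}
There are $c_1>0$ and, for each $L$, numbers $\kappa_0,\dots,\kappa_{L-1}$ with
\[
|\kappa_l-1|\le Ce^{-c_1L}\theta^{-l},\qquad
\Big\|e^{x\xi}-\sum_{l<L}\kappa_l\,e_l(x)\check e_l(\xi)\Big\|_{\Fc_1}\le Ce^{-c_1L+C|\xi|^2}
\quad(\xi\in\C).
\]
\end{lemma}

\begin{proof}
In our normalisation, Mehler's formula reads
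\[
\mathcal M_t:=\sum_{l}t^le_l(x)\check e_l(\xi)=\frac{\nu}{\sqrt{1-\alpha\beta t^2}}
\exp\frac{(1-t^2)(\beta x^2+\alpha\xi^2)+2\nu^2tx\xi}{2(1-\alpha\beta t^2)},
\qquad|\alpha\beta t^2|<1.
\]
In particular $\mathcal M_1=e^{x\xi}$. For $t\in[0,1]$ the coefficient of $x^2/2$
in the exponent has modulus at most $|\beta|$. So on a small enough loop
$\Gamma$ around $[0,1]$ we have $\|\mathcal M_t\|_{\Fc_1}\le Ce^{C|\xi|^2}$.

For small $a>0$, the compact set
$\Theta=\{|s|\le1/a,\ \dist(s,[1,\infty))\ge a\}$ contains $1/\Gamma$ and the disc
$|s|\le\theta$. The complement of $\Theta\cup\{1\}$ is connected. By Runge's
theorem there is a polynomial $Q$ with $Q(1)=1$ and $|Q|\le1/2$ on $\Theta$. Let
$p=\lfloor L/\deg Q\rfloor$ and define
\[
\sum_{l<L}\kappa_ls^l=\frac{1-Q(s)^p}{1-s}.
\]
Cauchy's inequality on $|s|=\theta$ gives the first bound, with
$c_1=\log2/\deg Q$. The second follows from
\[
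\sum_{l<L}\kappa_le_l\check e_l
=\frac1{2\pi i}\oint_\Gamma\mathcal M_t\,\frac{1-Q(1/t)^p}{t-1}\,dt
=\mathcal M_1-\frac1{2\pi i}\oint_\Gamma\mathcal M_t\,\frac{Q(1/t)^p}{t-1}\,dt.\qedhere
\]
\end{proof}

\section{Symbolic tools}\label{sec:tools}

\subsection{Words}

A \emph{word} is a product of letters $A$ and $B$. Let $\Wc_m$ be the space of
differential operators spanned by the words of length exactly $m$, with the
norm
\[
|X|_m=\min\Big\{\sum|c_w|\ :\ X=\sum c_ww,\ \text{each $w$ of length $m$}\Big\}.
\]
Using the letters $x,\partial$ instead changes this norm by at most a factor
$C^m$. Since $\operatorname{ad}_B^i(A^i)=i!$, we have
\begin{equation}\label{eq:pad}
|XY|_{m+m'}\le|X|_m|Y|_{m'},\qquad|1|_{2i}\le2^i/i!.
\end{equation}
The factor $1/i!$ will absorb the factorial growth of analytic symbols.

The \emph{charge} of a word $w$ is $d=\#A-\#B$, so that $[AB,w]=dw$. Each
$X\in\Wc_m$ splits uniquely into components $X_d$ of charge $d$, and
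$|X|_m=\sum_d|X_d|_m$. A word of charge zero is called \emph{balanced}. If it has
length $2p$, the relations $B\,A^le_0=lA^{l-1}e_0$ show that
\begin{equation}\label{eq:bal}
we_l=(l+j_1)\cdots(l+j_p)\,e_l,
\end{equation}
with integers $|j_i|\le p$ depending only on $w$. In particular, balanced words
commute with each other.

\begin{lemma}\label{le:comm}
If the words $w,w'$ have lengths $m,m'$ and charges $d,d'$, then
\[
|[w,w']|_{m+m'-2}\le|d|\,m'+|d'|\,m.
\]
\end{lemma}

\begin{proof}
By Leibniz' rule, the commutator of a letter with a word of length $m$ is a
signed sum of at most $m$ words of length $m-1$. A word of charge $d$ is a
product of $|d|$ letters and of balanced words: single out the letters at which
the running charge first reaches $\pm1,\pm2,\dots,d$. Factor $w$ and $w'$ in this
way, and expand $[w,w']$ by Leibniz' rule. Each of the $|d|$ single letters of
$w$ contributes at most $m'$ words. A balanced factor of $w$, of length $m_b$,
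commutes with the balanced factors of $w'$, so it contributes at most $|d'|m_b$
words. Finally $\sum m_b\le m$.
\end{proof}

\begin{definition}
A formal series $U=\sum_{j\ge0}\eps^jU_j$ is \emph{admissible} if $U_j\in\Wc_{3j}$
and $|U_j|_{3j}\le C^{j+1}/j!$. We write $U^{(L)}=\sum_{j<L}\eps^jU_j$.
\end{definition}

Products of admissible series are admissible. Also by \eqref{eq:pad}, $U$ is
admissible as soon as
\begin{equation}\label{eq:crit}
U_j=\sum_{0\le p\le j}U_{j,p},\qquad|U_{j,p}|_{j+2p}\le C^{j+1}/p!.
\end{equation}
Let $U^t$ be obtained by reversing the words in $x,\partial$ and exchanging these
two letters. It is admissible if $U$ is, and $U$ acting on $e^{x\xi}$ in the
variable $x$ equals $U^t$ acting in the variable $\xi$.

\subsection{Normalisation flow}

\begin{proposition}\label{pr:flow}
Let $X=AB+\sum_{m\ge3}\eps^{m-2}R_m$ with $|R_m|_m\le C^m$. There is an
admissible series $U$, with admissible inverse, such that
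\[
U^{-1}XU=AB+\sum_{p\ge2}\eps^{2p-2}Z_{2p},
\]
where $Z_{2p}$ has charge zero and $|Z_{2p}|_{2p}\le C^p$.
\end{proposition}

\begin{proof}
We let $X$ evolve for $t\ge0$ by
\[
\dot X=[S,X],\qquad S=\sum_{m,d}\eps^{m-2}\sgn(d)R_{m,d},
\]
where $R_{m,d}(t)$ is the component of charge $d$ of $R_m(t)$. Explicitly,
\begin{equation}\label{eq:flow}
\dot R_{m,d}=-|d|R_{m,d}
+\sum_{\substack{m_1+m_2=m+2\\ d_1+d_2=d}}\sgn(d_1)\,[R_{m_1,d_1},R_{m_2,d_2}].
\end{equation}
Here $3\le m_1,m_2<m$, so the system is triangular and has a global solution. By
Lemma~\ref{le:comm}, the locally Lipschitz functions $r_{m,d}=|R_{m,d}|_m$ satisfy
\[
\dot r_{m,d}\le-|d|\,r_{m,d}+\sum\big(|d_1|m_2+|d_2|m_1\big)r_{m_1,d_1}r_{m_2,d_2}
\]
almost everywhere. Fix $m_0$. With sums over $3\le m\le m_0$ and all $d$, put
\[
\Sigma_0=\sum\varrho^{m-2}r_{m,d},\qquad
\Sigma_1=\sum|d|\,\varrho^{m-2}r_{m,d},\qquad
\Sigma_2=\sum(m-2)\varrho^{m-2}r_{m,d}.
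\]
Since $m\le3(m-2)$, for any differentiable radius $\varrho(t)>0$ we get
\[
\dot\Sigma_0\le-\Sigma_1+\big(6\Sigma_1+\dot\varrho/\varrho\big)\Sigma_2 .
\]
Choose $\varrho(0)$, independent of $m_0$, so that $\Sigma_0(0)\le1$. Let $\varrho$ be
the positive non-increasing solution of $\dot\varrho=-6\Sigma_1\varrho$. Then
$\dot\Sigma_0\le-\Sigma_1$. Hence $\Sigma_0\le1$ and $\int_0^\infty\Sigma_1dt\le1$, and so
$\varrho\ge\varrho_1:=e^{-6}\varrho(0)$. Letting $m_0\to\infty$, we obtain
\begin{equation}\label{eq:lyap}
\sum_{m,d}\varrho_1^{m-2}r_{m,d}(t)\le1,\qquad
\int_0^\infty\sum_{m,d}|d|\,\varrho_1^{m-2}r_{m,d}(t)\,dt\le1 .
\end{equation}
Each term on the right of \eqref{eq:flow} contains a component of non-zero
charge, so it is integrable in $t$. Thus $R_m(t)$ has a limit $Z_m$. By
\eqref{eq:lyap}, $Z_m$ has charge zero and $|Z_m|_m\le\varrho_1^{2-m}$. It vanishes
for odd $m$, since balanced words have even length.

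Finally $X(t)=U(t)^{-1}X(0)U(t)$, where $\dot U=-US$ and $U(0)=1$. We take
\[
U=U(\infty)=\sum_p(-1)^p\int_{0<t_1<\dots<t_p}S(t_1)\cdots S(t_p)\,dt .
\]
The coefficient of $\eps^j$ in the $p$-th term vanishes for $p>j$ and lies in
$\Wc_{j+2p}$. By \eqref{eq:lyap} its norm is at most $\varrho_1^{-j}/p!$, which is
\eqref{eq:crit}. The inverse is the same series without the signs and with the
factors reversed.
\end{proof}

\subsection{Action on entire functions}

\begin{lemma}\label{le:act}
Let $\phi$ be a real quadratic form and $\phi'=\phi+a|x|^2$ with $a>0$. Let $U,V$
be admissible. The entire functions below may take values in a Hilbert space.
\begin{enumerate}
\item[(a)] For $X\in\Wc_m$, $\|Xy\|_{\phi'}\le(Cm)^{m/2}|X|_m\|y\|_\phi$.
\item[(b)] As operators from $H_\phi$ to $H_{\phi'}$, $\|U^{(L)}\|\le C$ and
$U^{(L)}V^{(L)}\approx(UV)^{(L)}$.
\item[(c)] For some $K_0>0$, $\|e^{-K_0\eps|x|^3}U^{(L)}y\|_\phi\le C\|y\|_\phi$.
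\end{enumerate}
\end{lemma}

\begin{proof}
We first show that for $m\ge1$,
\begin{equation}\label{eq:word}
\big\|(|x|+\sqrt m)^{-m}Xy\big\|_\phi\le C^m|X|_m\|y\|_\phi .
\end{equation}
It is enough to treat a word $w$. Fix $x$ and write $y(x+s)=e^{bs}\tilde y(s)$, with
$b=\partial_x\phi(x)=O(|x|)$. On $\tilde y$, the letters act as linear combinations of
$x+s$ and $b+\partial_s$. Start from the disc $|s|\le\sqrt m$ and decrease the radius
by $1/\sqrt m$ at each letter. By Cauchy's inequality each letter costs at most
$C(|x|+\sqrt m)$ in supremum norm. Since
$\phi(x+s)=\phi(x)+2\Re(bs)+O(m)$ for $|s|\le\sqrt m+1$, the mean value inequality
gives
\[
|wy(x)|^2e^{-\phi(x)}\le C^m(|x|+\sqrt m)^{2m}\int_{|s|\le\sqrt m+1}|y(x+s)|^2e^{-\phi(x+s)}ds .
\]
Integrating in $x$ proves \eqref{eq:word}.

Now (a) follows from $(|x|+\sqrt m)^me^{-a|x|^2/2}\le(Cm)^{m/2}$. By (a), for $j<L$ the
operator $\eps^jU_j$ has norm at most $C(C\hbar j)^{j/2}\le C(C\delta)^{j/2}$. This
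gives the first part of (b). For the second, the difference is the sum of the
$\eps^{j+j'}U_jV_{j'}$ with $j,j'<L\le j+j'$, and we apply the same bound twice
with $a/2$. For (c), use \eqref{eq:word} and, for $1\le j<L$,
\[
e^{-K_0\eps|x|^3}\,\frac{(C\eps)^j(|x|+\sqrt{3j})^{3j}}{j!}\le(C'/K_0)^j+(C'\delta)^{j/2}.\qedhere
\]
\end{proof}

\section{Local study}\label{sec:local}

Put $\Psi=\Phi-|z|^2$, $\vartheta=\partial_z\partial_{\bar z}\Phi$ and $\zeta=\partial_z\Phi$. Since
$\zeta=\bar z+O(|z|^2)$, the pair $(z,\zeta)$ is a system of holomorphic coordinates
on the complexification of $M$ near the well. We fix a bidisc in these
coordinates, centred at $0$, near whose closure $\Psi$, $\vartheta^{\pm1}$,
$\partial_z^2\Phi$ and the $f_i$ are holomorphic, with the bounds of
Hypothesis~\ref{hyp}. Let $\chi(z)$ be a smooth cutoff equal to $1$ near $0$. We take
its support so small that it lies in the bidisc of a quarter of the radius, and
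that $|\Psi|\le\eta|z|^2$ on it.

Sections near the well are written as functions of $x$, normalised so that
their squared norm is $\int|s(x)|^2e^{-\Phi/\hbar}\vartheta\,dx$. For an entire function
$y$, we view $\chi y$ as a section on $M$ and put $Jy=\Pi(\chi y)$. Then
\begin{equation}\label{eq:J}
\|\chi y\|\le C\|y\|_{\Fc_9},\qquad
\|\om\,(Jy-\chi y)\|\le Ce^{-c/\hbar}\|y\|_{\Fc_8}.
\end{equation}
For compact $M$ the second bound follows from \eqref{eq:hor}, because
$|x|\ge c/\eps$ on $\supp d\chi$. On $\C$ we have $y\in\Hc$, so
$Jy-\chi y=(1-\Pi)(1-\chi)y$, and $\Pi$ is bounded on $L^2(\om^2)$ by Schur's test.

\subsection{Toeplitz operators as series of words}

\begin{lemma}\label{le:toep}
For each bounded holomorphic function $g$ on the bidisc there are
$\Tc_m(g)\in\Wc_m$, with $|\Tc_m(g)|_m\le C^{m+1}\|g\|_\infty$, such that for
$1\le L'\le3L$,
\[
\Big\|\Pi(\chi gy)-J\sum_{m<L'}\eps^m\Tc_m(g)y\Big\|
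\le(C\delta)^{L'/2}\|g\|_\infty\|y\|_{\Fc_2}.
\]
If $g=O(|(z,\zeta)|^p)$, then $\Tc_m(g)=0$ for $m<p$. Moreover $\Tc_0(g)=g(0)$ and
$\Tc_2(f_0)=\omega AB+q_*$.
\end{lemma}

\begin{proof}
We may assume $\|g\|_\infty=\|y\|_{\Fc_2}=1$. Define
\[
D_1g=\frac{g(z,\zeta)-g(z,0)}{\zeta},\qquad D_2g=\vartheta^{-1}\partial_z(\vartheta D_1g),
\]
where $\partial_z$ is taken at fixed $\bar z$. Write $g=g(z,0)+\zeta D_1g$, and note that
$\zeta e^{-\Phi/\hbar}=-\hbar\partial_ze^{-\Phi/\hbar}$. Pairing with a holomorphic section
and integrating by parts, we get
\[
\Pi(\chi gy)=\Pi\big(\chi g(z,0)y\big)+\Pi\big(\chi(D_1g)\,\eps\partial y\big)
+\hbar\Pi\big(\chi(D_2g)y\big)+\hbar\Pi\big((\partial_z\chi)(D_1g)y\big).
\]
We iterate this identity on the second and third terms. Let $g_{b,i}$ be the sum
of all compositions of $b$ operators $D_1$ and $i$ operators $D_2$, applied to $g$.
The operator $D_1$ is bounded on each bidisc by the maximum principle, and $D_2$
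costs $Ci$ when the radius decreases by a fraction $1/(2i)$. Hence
$|g_{b,i}|\le C^{b+i}i!$ on the bidisc of half the radius. After $L'$ steps,
\[
\Pi(\chi gy)=\sum_{b+i<L'}\hbar^i\,\Pi\big(\chi g_{b,i}(z,0)(\eps\partial)^by\big)
+\sum_{b+i=L'}\hbar^i\,\Pi\big(\chi g_{b,i}(\eps\partial)^by\big)+O\big(C^{L'}e^{-c/\hbar}\big).
\]
The error collects the terms containing $\partial_z\chi$, which are estimated by
Lemma~\ref{le:act}(a) from $\Fc_2$ to $\Fc_3$. It is acceptable, since
$e^{-c/\hbar}\le\delta^{3L/2}$.

Expand $g_{b,i}(z,0)=\sum_ag_{a,b,i}z^a$, with $|g_{a,b,i}|\le C^{a+b+i}i!$, and define
\[
\Tc_m(g)=\sum_{a+b+2i=m}g_{a,b,i}\,x^a\partial^b .
\]
By \eqref{eq:pad}, $|x^a\partial^b|_m\le C^m/i!$, which gives the bound on $\Tc_m(g)$. In
the first sum above, stop the Taylor expansion at $a=\max(0,L'-b-2i)$. Each
remainder, and each term of the second sum, is then
$\hbar^i\Pi(\chi Fz^a(\eps\partial)^by)$ with $|F|\le C^{L'}i!$ and
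$a+b+i\le L'\le a+b+2i$. By Lemma~\ref{le:act}(a) its norm is at most
$C^{L'}\delta^{i+(a+b)/2}\le C^{L'}\delta^{L'/2}$. There are at most $(L'+1)^2$ such
terms, and the estimate follows.

The operators $D_1$ and $D_2$ lower the order of vanishing by at most one and two
respectively, which gives $\Tc_m(g)=0$ for $m<p$. The $g_{a,b,0}$ are the Taylor
coefficients of $g$, and $D_2f_0(0)=q_{11}$. So $\Tc_2(f_0)$ is given by
\eqref{eq:flat}.
\end{proof}

We apply the lemma twice. First, put $\Pc_m=\sum_{2i\le m}\Tc_{m-2i}(f_i)$ and
$\Pc=\sum\eps^m\Pc_m$. By \eqref{eq:pad},
\[
|\Pc_m|_m\le C^{m+1},\qquad\Pc_0=\Pc_1=0,\qquad\Pc_2=\omega AB+q_*+f_1(0).
\]
In particular $\Pc$ is admissible, by \eqref{eq:crit}. The sequence
$(A_0\hbar)^ii!$ is non-increasing for $i\le1/(A_0\hbar)$, so the terms of $f$ with
$2i\ge L$ are negligible. For the others we use the lemma with $L'=L-2i$, and
$\hbar^ii!\le\delta^i$. Together with \eqref{eq:J}, this gives
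\begin{equation}\label{eq:PJ}
PJy\approx\Pi(\chi fy)\approx J\Pc^{(L)}y\qquad\text{if }\|y\|_{\Fc_2}\le C^L .
\end{equation}

The second application concerns the vector $\Kc_{x'}\in\Hc$ defined by
$s(x')=\langle s,\Kc_{x'}\rangle$ for all $s\in\Hc$.

\begin{lemma}\label{le:berg}
There is an admissible series $G$ such that $\Kc_{x'}\approx JG^{(L)}e^{x\bar x'}$ for
$|x'|^2\le L$.
\end{lemma}

\begin{proof}
Apply the Cauchy--Pompeiu formula to $\chi\,s(x)e^{(x'-x)\bar x}$ at the point $x'$:
\[
s(x')=\int\chi\,s\,e^{x'\bar x-|x|^2}dx-\int\frac{\partial_{\bar x}\chi}{x-x'}\,s\,e^{x'\bar x-|x|^2}dx .
\]
In the last integral $|x|\ge c/\eps$ and $|x'|\le\sqrt\delta/\eps$, so it is
$O(e^{-c/\hbar})\|s\|$. Therefore
\[
\Kc_{x'}\approx\Pi\big(\chi\vartheta^{-1}e^{\Psi/\hbar}e^{x\bar x'}\big).
\]
We have $\|e^{x\bar x'}\|_{\Fc_1}\le C^L$, and on $\supp\chi$,
\[
\Big|e^{\Psi/\hbar}-\sum_{p<L}\frac{\Psi^p}{p!\,\hbar^p}\Big|
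\le\frac{(C\eps|x|^3)^L}{L!}\,e^{\eta|x|^2}\le(C\delta)^{L/2}e^{2\eta|x|^2}.
\]
So we may replace $e^{\Psi/\hbar}$ by this finite sum. To its $p$-th term we apply
Lemma~\ref{le:toep} with $g=\vartheta^{-1}\Psi^p$ and $L'=L+2p$. The error is at most
$C^L\delta^{L/2}(\delta/\hbar)^p/p!$, which is negligible. Since $\Psi^p$ vanishes to order
$3p$, we obtain the claim with
$G_j=\sum_{p\le j}\Tc_{j+2p}(\vartheta^{-1}\Psi^p)/p!$, and this satisfies \eqref{eq:crit}.
\end{proof}

\subsection{Normal form}

Apply Proposition~\ref{pr:flow} to $(\Pc/\hbar-q_*-f_1(0))/\omega$. We get admissible
series $U$ and $U^{-1}$ with
\[
\Pc U=U\Zc,\qquad\Zc=\sum_{p\ge1}\hbar^p\Zc_{2p},\qquad\Zc_2=\Pc_2,
\]
where $\Zc_{2p}$ has charge zero and $|\Zc_{2p}|_{2p}\le C^p$. The series $\Zc$ is
admissible by \eqref{eq:crit}. By \eqref{eq:bal},
\[
\hbar^p\Zc_{2p}e_l=\sum_{i\le p}c_{p,i}\,\hbar^i(\hbar l)^{p-i}e_l,
\qquad|c_{p,i}|\le C^p\binom pip^i\le(2eC)^p\,i!.
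\]
Hence the functions $\mu_i(I)=\sum_{p\ge\max(i,1)}c_{p,i}I^{p-i}$ are holomorphic and
bounded by $CA_1^ii!$ on a disc $|I|\le I_0$. They are the functions of
Theorem~\ref{th:main}, and $\mu_0'(0)$, $\mu_1(0)$ are read from $\Pc_2$. Let
$\mu=\sum_{i\le1/(A_1\hbar)}\hbar^i\mu_i$. Then
\begin{equation}\label{eq:mu}
\Zc^{(L)}e_l=\big(\mu(\hbar l)+\text{negligible}\big)e_l\qquad(l<L).
\end{equation}
Indeed, the terms with $i\le L$ and $2p\ge L$ are at most $(C\delta)^p$ each, and those
with $i>L$ are negligible, as for $f$. Since $\mu'(I)=\omega+O(|I|+\hbar)$, after
decreasing $I_0$ we also have
\begin{equation}\label{eq:gap}
\mu(0)=O(\hbar),\qquad|\mu(I)-\mu(I')|\ge\tfrac12|\omega|\,|I-I'|\quad(0\le I,I'\le I_0).
\end{equation}

\subsection{Quasimodes and completeness}

Let $\D=\{|z|<\rho\}$ with $\rho^2=c_2\delta$, and let $\one$ be its indicator function. On
$\D$ we have $|x|^2\le2c_2L$. We choose the constant $c_2\le1/2$ so small that
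$e^{|W^\pm|/\hbar}$, and each of the finitely many factors $e^{C|x|^2}$ met below, is at
most $e^{c_1L/20}$ on $\D$. With $V=U^{-1}G$ and $l<L$, put
\[
y_l=U^{(L)}e_l,\qquad\check y_l=(V^t)^{(L)}\check e_l,\qquad u_l=Jy_l,
\]
and define operators of rank at most one by
\[
\Pi_lv=u_l\int_\D v(x')\,\check y_l(\bar x')\,e^{-\Phi/\hbar}\vartheta\,dx'.
\]
By Lemmas~\ref{le:hermite} and~\ref{le:act}(b),
\begin{equation}\label{eq:y}
\|y_l\|_{\Fc_2}\le C^L,\qquad|y_l(x)|+|\check y_l(x)|\le C\theta^le^{C|x|^2}.
\end{equation}
By \eqref{eq:J}, $u_l$ is in the domain of $P$, $u_l\approx\chi y_l$, and
$\|u_l\|,\|\Pi_l\|\le C^L$.

\begin{proposition}\label{pr:local}
If the constant $K$ in $W^\pm$ is large enough, then:
\begin{enumerate}
\item[(a)] $(P-\mu(\hbar l))u_l\approx0$, $(P-\mu(\hbar l))\Pi_l\approx0$, and $\|u_l\|\ge C^{-L}$;
\item[(b)] $\big\|\Pi\one-\sum_{l<L}\kappa_l\Pi_l\big\|\le e^{-c_1L/2}$;
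\item[(c)] for all complex numbers $b_l$,
$\big\|e^{-W^+/2\hbar}\,\one\sum_{l<L}\kappa_lb_l\Pi_l\,e^{-W^-/2\hbar}\big\|\le C\max|b_l|$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By \eqref{eq:PJ}, Lemma~\ref{le:act}(b) and \eqref{eq:mu},
\[
Pu_l\approx J\Pc^{(L)}U^{(L)}e_l\approx JU^{(L)}\Zc^{(L)}e_l\approx\mu(\hbar l)u_l .
\]
The claim for $\Pi_l$ follows from this and \eqref{eq:y}. For the lower bound, use
$B^le_l=\sqrt{l!}\,e_0$, then $e_l\approx(U^{-1})^{(L)}y_l$, and Lemma~\ref{le:act}. Up to
negligible terms,
\[
C^{-L}\|e_0\|_{4|x|^2}\le\|e_l\|_{3|x|^2}\le C\|y_l\|_{2|x|^2}\le C'\|u_l\|.
\]
In the last step, the region where $\chi\ne1$ contributes $O(C^Le^{-c/\hbar})$.

(b) The error in Lemma~\ref{le:sum} is an entire function of $\xi$ with values in
$\Fc_1$, and it has norm $O(e^{-c_1L})$ in some space $H_{C|\xi|^2}$. Apply $(V^t)^{(L)}$
in $\xi$, use Lemma~\ref{le:act}(b), and evaluate at $\xi=\bar x'$:
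\[
\Big\|V^{(L)}e^{x\bar x'}-\sum_{l<L}\kappa_l\,\check y_l(\bar x')e_l\Big\|_{\Fc_1}
\le Ce^{-c_1L+C|x'|^2}.
\]
Now apply the bounded operator $JU^{(L)}$. Since $UV=G$, Lemmas~\ref{le:act}(b)
and~\ref{le:berg} give $JU^{(L)}V^{(L)}e^{x\bar x'}\approx\Kc_{x'}$. Hence on $\D$,
\[
\Big\|\Kc_{x'}-\sum_{l<L}\kappa_l\,\check y_l(\bar x')u_l\Big\|\le Ce^{-3c_1L/4}.
\]
We conclude from $\Pi(\one v)=\int_\D v(x')\Kc_{x'}e^{-\Phi/\hbar}\vartheta\,dx'$ and the
Cauchy--Schwarz inequality.

(c) On $\D$ we may replace $u_l$ by $y_l$, with a negligible error. Write
$\kappa_l=1+(\kappa_l-1)$. By Lemma~\ref{le:sum} and \eqref{eq:y}, the second part
contributes at most $Ce^{-c_1L/2}\sum_l\theta^l|b_l|$. For the first part, take $K$ so
large that
\[
(\Phi+W^\pm)/\hbar\ge\phi^\pm(x)+2K_0\eps|x|^3 .
\]
By Lemmas~\ref{le:hermite} and~\ref{le:act}(c), the maps
\[
(a_l)\mapsto e^{-W^+/2\hbar}\sum a_ly_l(x),\qquad
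(a_l)\mapsto e^{-W^-/2\hbar}\sum a_l\check y_l(\bar x)
\]
are uniformly bounded from $\ell^2$ to $L^2(\D,e^{-\Phi/\hbar}\vartheta\,dx)$. The operator to
be estimated is the product of the first map, the diagonal matrix $(b_l)$, and
the transpose of the second map.
\end{proof}

\section{Multi-well problem}\label{sec:multi}

We restore the index $n$. The constants are chosen common to all wells, and the
cutoffs have disjoint supports. Now $\one=\sum_n\one_n$ is the indicator function of
$\bigcup\D_n$. Let $\Lambda$ be the family of the $\mu_n(\hbar l)$ with $0\le l\le I_0/\hbar$,
let $\Delta_0(\lambda)$ be the distance from $\lambda$ to $\Lambda$, and write
$\Rc(\lambda)=(P-\lambda)^{-1}$.

\subsection{Parametrix}

\begin{lemma}\label{le:ell}
If $|F|\ge c\,\om$ and $|F|+|dF|\le C\om$, then for small $\hbar$ the operator $T(F)$ has
a uniformly bounded inverse on $\Hc$.
\end{lemma}

\begin{proof}
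If $M$ is compact, \eqref{eq:hor} gives
$T(1/F)T(F)=1-\Pi F^{-1}(1-\Pi)F=1+O(\eps)$, and $\Hc$ has finite dimension. On $\C$, the
normalised kernel of $\Pi$ has modulus $(\pi\hbar)^{-1}e^{-|z-z'|^2/2\hbar}$, and
$|F(z)/F(z')-1|\le C|z-z'|(1+|z-z'|)^C$. By Schur's test,
$F^{\pm1}\Pi F^{\mp1}=\Pi+O(\eps)$ on $L^2$. So $T(1/F)$ maps $\Hc$ into the domain of $T(F)$,
and it is a left and right inverse up to $O(\eps)$.
\end{proof}

As in \cite{HZ,Reg}, we fill in the wells. Take $\psi_n\in C_c^\infty(\D_n)$ with
$\psi_n\ge0$ and $\psi_n(x_n)=1$, and let $\psi=\sum\bar\gamma_n\psi_n$, with $\gamma_n$ from
Lemma~\ref{le:factor}. Then $\Re\gamma_n(f_0+\psi)>0$ on $\overline{\D_n}$. By
Hypothesis~\ref{hyp} and Lemma~\ref{le:ell}, there is $r(\delta)>0$ such that
\[
E(\lambda)=(P+T(\psi)-\lambda)^{-1}
\]
is holomorphic near $|\lambda|\le r(\delta)$ and bounded there by a constant depending only
on $\delta$. Since $T(\psi)$ is compact, $P-\lambda$ is Fredholm of index zero on this disc. By
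\eqref{eq:gap}, we may also assume that $|\mu_n(\hbar l)|\le r(\delta)$ implies $l<L$.

Define
\[
\Rc_0(\lambda)=\sum_n\sum_{l<L}\frac{\kappa_{n,l}\,\Pi_{n,l}}{\mu_n(\hbar l)-\lambda}.
\]
If $\Delta_0(\lambda)\ge e^{-L}$, then $\|\Rc_0\|\le C^L$, and Proposition~\ref{pr:local}(a),(b)
gives
\begin{equation}\label{eq:par}
\|(P-\lambda)\Rc_0-\Pi\one\|\le e^{-c_1L/3}.
\end{equation}
Hence $(P-\lambda)(1+\Rc_0\psi)E=1+o(1)$ as $\hbar\to0$. So $P-\lambda$ is onto, therefore
invertible, and
\begin{equation}\label{eq:apriori}
\|\Rc(\lambda)\|\le C^L\qquad\text{if }|\lambda|\le r(\delta),\quad\Delta_0(\lambda)\ge e^{-L}.
\end{equation}

The constant $C$ in \eqref{eq:apriori} does not depend on $\delta$, and neither does
$\Lambda$. We now fix $\delta$, and with it $L$, $\rho$, $E$ and $\Rc_0$, and we use
\eqref{eq:apriori} with a much smaller value $\delta'$. Put
$r=\min(r(\delta),r(\delta'))/5$, $c=\delta'/2$ and $\varsigma=e^{-c/\hbar}$. For
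$|\lambda|\le5r$ and $\Delta_0(\lambda)\ge\varsigma$ we get $\|\Rc\|\le e^{c_1L/20}$. Multiplying
\eqref{eq:par} by $\Rc$ gives, for the same $\lambda$,
\begin{equation}\label{eq:res}
\|\Rc(\lambda)\Pi\one-\Rc_0(\lambda)\|\le e^{-c_1L/4}.
\end{equation}

\subsection{Spectrum and resolvent estimate}

\begin{proof}[Proof of Theorem~\ref{th:main}]
(i) The spectrum in $|\lambda|\le5r$ is contained in the open set $\{\Delta_0<\varsigma\}$. Let
$\Omega$ be a component of this set that meets $|\lambda|\le4r$, and let $p$ be the number of
pairs $(n,l)$ with $\mu_n(\hbar l)\in\Omega$. By \eqref{eq:gap}, a chain of $k+1$ overlapping
discs of radius $\varsigma$ centred on $\Lambda$ is impossible, since two centres would
belong to the same well. So $p\le k$, $\Omega$ has diameter at most $2k\varsigma$, and each well
contributes at most one pair. We show that the spectral projection
\[
\Pi_\Omega=-\frac1{2\pi i}\oint_{\partial\Omega}\Rc(\lambda)\,d\lambda
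\]
has rank $p$.

On $\partial\Omega$, \eqref{eq:res} gives $\Rc=E+\Rc\Pi\psi E=E+\Rc_0\psi E+o(1)$. By the residue
theorem,
\[
\Pi_\Omega=\sum_{\mu_n(\hbar l)\in\Omega}\kappa_{n,l}\,\Pi_{n,l}\,\psi E(\mu_n(\hbar l))+o(1).
\]
A projection at distance less than $1$ from an operator of rank at most $p$ has
rank at most $p$. Conversely, let $u=u_{n,l}$ with $\mu=\mu_n(\hbar l)\in\Omega$. Integrating
\[
\Rc(\lambda)u=\frac{u-\Rc(\lambda)(P-\mu)u}{\mu-\lambda}
\]
over $\partial\Omega$ and using Proposition~\ref{pr:local}(a), we get $\Pi_\Omega u\approx u$. These
$p$ vectors have norms at least $C^{-L}$, and disjoint supports up to negligible
errors. So their images under $\Pi_\Omega$ are linearly independent.

Thus the spectrum in $\Omega$ consists of $p$ eigenvalues, counted with algebraic
multiplicity. We label them by the $p$ pairs $(n,l)$. For pairs that belong to no
such $\Omega$ we put $\lambda_{n,l}=\mu_n(\hbar l)$, which lies outside $|\lambda|\le4r$.

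(ii) We have to bound
\[
F(\lambda)=e^{-W_n^+/2\hbar}\,\one_n\Rc(\lambda)\Pi\one_n\,e^{-W_n^-/2\hbar}
\]
on $L^2$. The weights are at most $e^{c_1L/20}$ on $\D_n$, and $\Pi_{n',l}\one_n=0$ for
$n'\ne n$. Hence \eqref{eq:res} and Proposition~\ref{pr:local}(c) give
\begin{equation}\label{eq:F}
\|F(\lambda)\|\le C/\Delta_0(\lambda)\qquad\text{if }|\lambda|\le2r,\quad\Delta_0(\lambda)\ge\varsigma .
\end{equation}
Let $|\lambda|<r$, and suppose first that $\Delta_0\ge\varsigma$. Since $\mu_n(0)=O(\hbar)$, the
point of $\Lambda$ nearest to $\lambda$ has modulus at most $3r$. By (i),
$\Delta\le\Delta_0+2k\varsigma\le(2k+1)\Delta_0$, so $\|F\|\le C/\Delta$.

Otherwise $\lambda$ lies in a component $\Omega$, with eigenvalues $\lambda_1,\dots,\lambda_p$. The
function $F(\lambda)\prod_i(\lambda-\lambda_i)$ is holomorphic in $\Omega$, and it is
$O(\varsigma^{p-1})$ on $\partial\Omega$ by \eqref{eq:F}. The maximum principle gives
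$\|F(\lambda)\|\le C\varsigma^{p-1}/\Delta^p$. As $1\le p\le k$, this proves (ii), including its
last sentence.
\end{proof}

\subsection{Two examples}

We finish by justifying the two corrections announced in the introduction.

\begin{example}[A Jordan block]\label{ex:jordan}
On the round sphere, $\Hc$ has the basis $1,z,\dots,z^N$. Let $g=2z/(1+|z|^2)$ and
$f=|g|^2+g^2/2$. Since $\Re f\ge|g|^2/2$, Hypothesis~\ref{hyp} holds with $\en=0$ and the
two poles as wells. By rotation invariance and a beta integral,
\[
Pz^j=a_jz^j+b_jz^{j+2},\qquad a_j=\frac{4(j+1)(N-j+1)}{(N+2)(N+3)},
\]
with $b_j>0$ for $j\le N-2$ and $b_j=0$ otherwise. For even $N$, the restriction of $P$
to even polynomials is bidiagonal with non-zero subdiagonal. So its eigenspaces
are lines, whereas the eigenvalue $a_0=a_N=O(\hbar)$ is double. Hence $\Rc$ has a double
pole at $a_0$. By unique continuation, $\one_n$ is injective on $\Hc$ and $\Pi\one_n$ is
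onto $\Hc$, so $\one_n\Rc\Pi\one_n$ also has a double pole. No choice of weights gives the
bound $C/\Delta$.
\end{example}

\begin{example}[The sign of the weights]\label{ex:sign}
On $\C$, let $f=|z|^2-\frac34\bar z^2$, so that $\alpha=3/4$, $\beta=0$ and $P=\hbar(AB+1)$. The
$e_l$ and $\check e_l$ are biorthogonal right and left eigenfunctions, and the spectral
projection at $\hbar(l+1)$ has kernel $e_l(x)\check e_l(\bar x')$. Suppose that the bound
$C/\Delta$ held from $L^2(\D,e^{-W/\hbar})$ to $L^2(\D,e^{-W'/\hbar})$, with $W\ge0$ and
$W'=O(|z|^2)$. Taking residues and letting $\hbar\to0$ at fixed $l$, we would get
$|e_l(0)|\,\|\check e_l\|_{|x|^2}\le C$ uniformly in $l$. But for even $l$, \eqref{eq:gen}
gives
\[
|e_l(0)|^2=\frac{l!\,(3/8)^l}{((l/2)!)^2},\qquad
\|\check e_l\|_{|x|^2}^2=\frac1{2\pi}\int_0^{2\pi}\frac{dt}{(1-\frac34\cos t)^{l+1}},
\]
and the $l$-th root of the product of these two numbers tends to $3$.
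\end{example}

\end{document}
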